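\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\Oms}{(\Omega^\sharp)}
\let\epsilon\varepsilon

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\title[The scalar-plus-compact property]{{\sc A non-normable Fr\'echet space with the scalar-plus-compact property}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a separable non-normable Fr\'echet space on which every continuous linear operator is a scalar multiple of the identity plus a compact operator. This solves a problem posed by Bonet in 2010, who asked only for a bounded remainder. The space is a perturbation of a vector-valued version of the space $s$ of rapidly decreasing sequences, and the proof rests on a limiting case of the property $(\Omega)$. We also show that no Fr\'echet--Hilbert space, and hence no nuclear Fr\'echet space, solves Bonet's problem.
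\end{abstract}

\maketitle

\section{Introduction}

The algebra $\cL(E)$ of continuous linear operators on a Fr\'echet space $E$ has two distinguished ideals. An operator is \emph{bounded} if it maps some neighbourhood of zero into a bounded set, and \emph{compact} if it maps some neighbourhood of zero into a compact set. The identity $I$ is bounded exactly when $E$ is normable. The classical non-normable spaces carry many other unbounded operators, such as differentiation on $C^\infty[0,1]$ or multiplication by $(n)_{n\in\N}$ on $s$. Bonet \cite{Bon} asked whether this is unavoidable:
\begin{quote}
Does there exist a non-normable Fr\'echet space on which every operator has the form $\lambda I+S$ with $S$ bounded?
\end{quote}

This is the Fr\'echet counterpart of the scalar-plus-compact problem for Banach spaces, which Argyros and Haydon \cite{AH} solved after the discovery of hereditarily indecomposable spaces by Gowers and Maurey \cite{GM}. A non-normable Fr\'echet space is never hereditarily indecomposable, since it contains an infinite-dimensional nuclear subspace \cite{BPR} and therefore an unconditional basic sequence. Vogt \cite{V1} characterized the pairs of Fr\'echet spaces between which all operators are bounded, but a non-normable space never forms such a pair with itself. To the best of our knowledge, Bonet's question has remained open.

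Our main result (Theorem \ref{th_main}) answers it affirmatively, with a compact remainder. The space $E$ that we construct has the following features:
\begin{itemize}
\item it is separable and non-normable, and it has a continuous norm;
\item every operator on $E$ has the form $\lambda I+K$ with $K$ compact;
\item it is indecomposable and is not isomorphic to any proper subspace of itself;
\item every operator on $E$ has a convergent exponential series, and none is chaotic or frequently hypercyclic (Corollary \ref{cor_main}).
\end{itemize}
In Theorem \ref{th_hilbert} we show that the answer to Bonet's question is negative within the class of Fr\'echet--Hilbert spaces, which contains all nuclear Fr\'echet spaces.

Our argument has some parallels with Cia\'s's study \cite{Cias} of commutative algebras of smooth operators. There an operator algebra is represented as a K\"othe algebra of scalar sequences, and its closed ${}^*$-subalgebras arise by tying coordinates together \cite[Prop.~4.3]{Cias}. The property $(\Omega)$ then makes one norm control all the others on the canonical basis \cite[Th.~6.2]{Cias}, while a family whose norms grow too fast rules out an embedding into $s$ \cite[Th.~6.10]{Cias}. Here we work with the whole algebra $\cL(E)$. Each operator $T$ determines a scalar sequence $(\lambda_q)$. Finite-dimensional blocks with very large projection constants force all $\lambda_q$ to have one value $\lambda$. Finally, a limiting case of $(\Omega)$ shows that one norm of $x$ controls all norms of $(T-\lambda I)x$.

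Several ingredients are borrowed. The building blocks are mutually incomparable Argyros--Haydon spaces; such families were used to build Banach spaces with prescribed Calkin algebras in \cite{MPZ}. We reconcile the limiting case of $(\Omega)$ with a continuous norm by weak${}^*$ approximation in a bidual. This idea comes from the constructions of prequojections by Behrends, Dierolf and Harmand \cite{BDH} and Moscatelli \cite{Mos}. The use of badly split finite-dimensional extensions goes back to Enflo, Lindenstrauss and Pisier \cite{ELP}, and ours come from a theorem of Kalton and Pe{\l}czy\'nski \cite{KP}.

Section \ref{sec_blocks} prepares the blocks, Section \ref{sec_space} defines $E$, and Section \ref{sec_operators} determines its operators. Section \ref{sec_hilbert}, on Fr\'echet--Hilbert spaces, is independent of the construction.

\section{Notation and terminology}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Scalars are complex. Fr\'echet spaces are locally convex, and an \emph{operator} is a continuous linear map. Bounded and compact operators between two different spaces are defined as in the Introduction. An operator is \emph{Montel} if it maps bounded sets to relatively compact sets.

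If $(\|\cdot\|_q)_{q\in\N_0}$ is an increasing fundamental sequence of seminorms on a Fr\'echet space $F$, we put
\[U_q:=\{x\in F:\|x\|_q\le1\},\qquad \|y\|_q':=\sup_{x\in U_q}|y(x)|\in[0,\infty]\quad(y\in F').\]
The space $F$ is \emph{Fr\'echet--Hilbert} if the seminorms can be chosen to come from semi-inner products. For other notions we refer to \cite{MeV}.

\section{Preliminaries}

\paragraph{\textsc{The space $s$ and the property $(\Omega)$}.}
The space $s$ consists of the sequences $\xi$ with $\sup_n n^q|\xi_n|<\infty$ for all $q$. Let $D$ be multiplication by $(1/n)_{n\in\N}$. Putting $y_q:=(n^q\xi_n)_{n\in\N}$ gives the representation
\begin{equation}\label{eq_s}
s\cong\{(y_q)_{q\in\N_0}\in\ell_\infty^{\N_0}: y_q=Dy_{q+1}\text{ for all }q\},
\end{equation}
in which every norm is carried by its own coordinate. We will perturb these relations.

A Fr\'echet space has the property $(\Omega)$ if for every $p$ there is $q$ such that for every $r$ there are $\theta\in(0,1)$ and $C$ with $\|y\|_q'\le C(\|y\|_p')^{1-\theta}(\|y\|_r')^{\theta}$ for all functionals $y$. We need the following stronger condition.

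\begin{Def}
A Fr\'echet space with a fixed fundamental sequence of seminorms satisfies $\Oms$ if for every $q\in\N_0$ there is a bounded set $B$ such that $U_{q+1}\subset B+\epsilon U_q$ for all $\epsilon>0$.
\end{Def}

This condition gives $\|y\|_{q+1}'\le C_r\|y\|_r'$ whenever $\|y\|_q'<\infty$, which is the inequality of $(\Omega)$ with $\theta=1$. The symbol $\Oms$ is used only for convenience; conditions of this kind are familiar from the theory of prequojections.

\begin{Prop}\label{prop_montel}
Let $F$ be a Fr\'echet space satisfying $\Oms$ on which $\|\cdot\|_0$ is a norm. Then every Montel operator $S\in\cL(F)$ is compact.
\end{Prop}
\begin{proof}
Choose $q$ and $C$ with $\|Sx\|_0\le C\|x\|_q$ for all $x$, and take $B$ from $\Oms$. For $x\in U_{q+1}$ there are $b_k\in B$ with $\|x-b_k\|_q\to0$, so that $\|Sx-Sb_k\|_0\to0$. A subsequence of $(Sb_k)$ converges in $F$ to a point of the compact set $\overline{S(B)}$. As $\|\cdot\|_0$ is a norm, this point is $Sx$. Hence $S(U_{q+1})\subset\overline{S(B)}$.
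\end{proof}

\paragraph{\textsc{The Argyros--Haydon spaces}.}
We use these spaces only through the following statement.

\begin{Th}[{\cite[Th.~7.4 and \S10.2]{AH}}]\label{th_AH}
There is a sequence $(Z_q)_{q\in\N_0}$ of separable $\cL_\infty$-spaces, with duals isomorphic to $\ell_1$, such that every operator on $Z_q$ is a scalar multiple of the identity plus a compact operator, and every operator $Z_p\to Z_q$ with $p\ne q$ is compact.
\end{Th}

All these properties pass from real spaces to their complexifications. The adjoint of an isomorphism $\ell_1\to Z_q'$ identifies $Z_q''$ with $\ell_\infty$. In this way we regard $Z_q$ as a closed subspace of $\ell_\infty$, with the supremum norm. We record three facts.
\begin{enumerate}
\item[(Z1)] There is $c_q$ such that for every finite-dimensional $M\subset\ell_\infty$ and every $N\in\N$ some operator $M\to Z_q$ of norm at most $c_q$ leaves the first $N$ coordinates unchanged.
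\item[(Z2)] A bounded sequence in $Z_q$ which tends to zero coordinatewise is weakly null.
\item[(Z3)] A compact operator from a subspace of a normed space $X$ into $Z_q$ has a compact extension to $X$.
\end{enumerate}
Here (Z1) is the principle of local reflexivity, (Z2) holds because $Z_q'=\ell_1$, and (Z3) holds for every $\cL_\infty$-space. For (Z1) and (Z3) see \cite{LR}.

\medskip
\paragraph{\textsc{A twisted sum}.}
We also need the following theorem of Kalton and Pe{\l}czy\'nski.

\begin{Th}[\cite{KP}]\label{th_KP}
If $Q\colon\ell_1\to c_0$ is a surjective operator, then some operator $u\colon\ker Q\to\ell_2$ is not $2$-summing.
\end{Th}

By Grothendieck's theorem, such an operator $u$ has no extension to $\ell_1$. Put
\[V:=(\ell_2\oplus\ell_1)/\{(ux,-x):x\in\ker Q\},\]
and let $\rho\colon V\to c_0$ be induced by $(h,x)\mapsto Qx$. Then $\rho$ is surjective, and $H:=\ker\rho$ is the canonical isomorphic copy of $\ell_2$ in $V$. The subspace $H$ is not complemented in $V$, because a projection onto it would give an extension of $u$.

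\section{Finite-dimensional blocks}\label{sec_blocks}

In this section we choose the blocks which replace the scalar coordinates in \eqref{eq_s}, and the operators which connect them with the spaces $Z_q$.

\begin{Lem}\label{lem_rho}
There are $c\ge1$, finite-dimensional normed spaces $V_n$ and surjective operators $\rho_n\colon V_n\to\ell_\infty^{k_n}$, $n\in\N$, such that:
\begin{enumerate}[\upshape(i)]
\item $H_n:=\ker\rho_n$ is nonzero and $c$-isomorphic to a Hilbert space;
\item every $u\in\ell_\infty^{k_n}$ has a preimage of norm at most $c\|u\|$;
\item every linear right inverse of $\rho_n$ has norm at least $3^n$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $V$, $\rho$ and $H\cong\ell_2$ be as above. Let $\ell_\infty^k\subset c_0$ be the span of the first $k$ unit vectors, and let $H^{[k]}\subset H$ be the closed span of the unit vectors with indices greater than $k$. The maps
\[\rho^{[k]}\colon\rho^{-1}(\ell_\infty^k)/H^{[k]}\to\ell_\infty^k\]
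induced by $\rho$ are uniformly bounded and have kernels $H/H^{[k]}$. They satisfy (i) and (ii) with a constant independent of $k$.

Suppose that they have uniformly bounded linear right inverses. Then there are uniformly bounded projections onto their kernels. Identifying $H/H^{[k]}$ with the span of the first $k$ unit vectors of $H$, we obtain uniformly bounded operators $A_k\colon\rho^{-1}(\ell_\infty^k)\to H$ with $A_kh\to h$ for all $h\in H$. Their pointwise weak limit along a free ultrafilter is a bounded operator on the dense subspace $\bigcup_k\rho^{-1}(\ell_\infty^k)$ of $V$. It extends to a projection of $V$ onto $H$, a contradiction. So we can take $\rho_n:=\rho^{[k_n]}$ for suitable $k_n$.
\end{proof}

\begin{Lem}\label{lem_alpha}
For every $q\in\N_0$ there are operators $\alpha_{q,n}\colon\ell_\infty\to\ell_\infty^{k_n}$ and $\beta_{q,n}\colon\ell_\infty^{k_n}\to Z_q$, $n\in\N$, such that:
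\begin{enumerate}[\upshape(i)]
\item $\|\alpha_{q,n}\|\le1$, and $\alpha_{q,n}$ depends on finitely many coordinates, all with even indices;
\item $\|\beta_{q,n}\|\le c_q$, and the first $n$ coordinates vanish on the range of $\beta_{q,n}$;
\item $\alpha_{q,n}\beta_{q,n}=I$, and $\alpha_{q,m}\beta_{q,n}=0$ for $m\ne n$.
\end{enumerate}
\end{Lem}
\begin{proof}
We fix $q$, omit it from the notation, and use induction on $n$. Choose $N\ge n$ beyond all coordinates used by $\alpha_1,\ldots,\alpha_{n-1}$. The ranges of $\beta_1,\ldots,\beta_{n-1}$ span a space of some finite dimension $d$. Any $d+1$ indices support a nonzero element of $\ell_1$ annihilating this space. Hence there are norm-one vectors $f_1,\ldots,f_{k_n}\in\ell_1$ which annihilate it and have finite, pairwise disjoint supports consisting of even numbers greater than $N$. Put $\alpha_n\xi:=(\sum_jf_i(j)\xi_j)_{i\le k_n}$.

Let $g_i\in\ell_\infty$ equal $|f_i|/f_i$ on the support of $f_i$ and zero elsewhere. The map $u\mapsto\sum_iu_ig_i$ is an isometric right inverse of $\alpha_n$, and the first $N$ coordinates vanish on its range. Let $\beta_n$ be its composition with an operator from (Z1) which preserves all coordinates up to the last one used by $\alpha_n$. Then (i)--(iii) hold for all indices up to $n$.
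\end{proof}

Fix a function $\nu\colon\N\to\N$ which takes every value infinitely often. On each $V_n$ fix a Hilbert norm which is at most the given norm. For $q\in\N_0$ define a normed space $Y_{q,n}$ and a subspace $G_{q,n}$ as follows:
\begin{itemize}
\item if $q\le\nu(n)$, then $Y_{q,n}$ is $V_n$ with the Hilbert norm, and $G_{q,n}:=V_n$;
\item if $q>\nu(n)$, then $Y_{q,n}$ is $V_n$ with its given norm, and $G_{q,n}:=H_n$.
\end{itemize}
In both cases $G_{q,n}$ is $c$-isomorphic to a Hilbert space. Put
\[Y_q:=\Big(\bigoplus_{n\in\N}Y_{q,n}\Big)_{\ell_\infty},\qquad Y_q^0:=\Big(\bigoplus_{n\in\N}Y_{q,n}\Big)_{c_0},\qquad G_q:=\Big(\bigoplus_{n\in\N}G_{q,n}\Big)_{\ell_\infty}.\]
The formula $D(v_n)_n:=(v_n/n)_n$ defines an injective compact operator $D\colon Y_{q+1}\to Y_q$ of norm at most one, with range in $Y_q^0$. It maps bounded coordinatewise null sequences to norm null sequences.

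Let $\ell_\infty^{\rm odd}$ be the subspace of $\ell_\infty$ of sequences supported on the odd numbers.

\begin{Lem}\label{lem_J}
For every $q\in\N_0$ there is an operator $J_q\colon\ell_\infty\to G_q$ such that:
\begin{enumerate}[\upshape(i)]
\item $J_q$ maps bounded coordinatewise null sequences to coordinatewise null sequences;
\item $J_q(\ell_\infty^{\rm odd})=G_q$;
\item if $z\in Z_q$ and $J_qz\in Y_q^0$, then $z=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Khintchine's inequality, the spaces $\ell_2^d$ embed uniformly into the spaces $\ell_1^{2^d}$. By duality, there are pairwise disjoint finite sets $M_n$ of odd numbers and uniformly bounded operators $\ell_\infty(M_n)\to G_{q,n}$ under which the image of the unit ball contains the unit ball. Together they define an operator $J\colon\ell_\infty\to G_q$ satisfying (i) and (ii).

The closure $W$ of $J(Z_q)+(G_q\cap Y_q^0)$ is separable, while $G_q$ is not. So $G_q/W$ contains an infinite biorthogonal system. Thus there are norm-one vectors $w_i\in G_q$ and functionals $w_i'\in G_q'$ vanishing on $W$, with $w_i'(w_j)=\delta_{ij}$. Put
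\[J_q\xi:=J\xi+\delta\sum_{i=1}^\infty2^{-i}\xi_iw_i.\]
Condition (i) persists. So does (ii) for small $\delta>0$, since the surjective operators form an open set. If $z\in Z_q$ and $J_qz\in Y_q^0$, then $J_qz-Jz\in W$. Applying the functionals $w_i'$ gives $z=0$.
\end{proof}

\section{A perturbation of $s$ with the property $\Oms$}\label{sec_space}

For $x$ in the Fr\'echet space $\prod_{q\in\N_0}(Z_q\times Y_q)$, denote its coordinates by $\zeta_qx\in Z_q$ and $\eta_qx=(\eta_{q,n}x)_{n\in\N}\in Y_q$. We use the seminorms
\[\|x\|_q:=\max_{p\le q}\max\{\|\zeta_px\|,\|\eta_px\|_{Y_p}\}.\]

\begin{Def}
Let $\widehat E$ be the closed subspace of this product given by the equations
\begin{equation}\label{eq_link}
\eta_qx=J_q\zeta_qx+D\eta_{q+1}x\qquad(q\in\N_0).
\end{equation}
Let $E$ be the closed subspace of $\widehat E$ given by the equations
\begin{equation}\label{eq_tie}
\rho_n\eta_{\nu(n)+1,n}x=2^{-n}\big(\alpha_{0,n}\zeta_0x-\alpha_{\nu(n),n}\zeta_{\nu(n)}x\big)\qquad(n\in\N).
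\end{equation}
\end{Def}

The equations \eqref{eq_link} are the perturbed form of \eqref{eq_s}. They will give a continuous norm and $\Oms$. The equations \eqref{eq_tie} tie each $Z_l$ to $Z_0$ through the infinitely many blocks with $\nu(n)=l$. Until the end of Section \ref{sec_operators}, the sets $U_q$ are taken in $E$.

If $x\in\widehat E$ and $\zeta_0x=\dots=\zeta_mx=0$, then \eqref{eq_link} yields
\begin{equation}\label{eq_tail}
\eta_qx=D^{m+1-q}\eta_{m+1}x\quad(q\le m+1),\qquad\|x\|_m=\|D\eta_{m+1}x\|_{Y_m}.
\end{equation}
Define operators $i_m\colon Z_m\to\widehat E$ by
\[\zeta_qi_mz:=\begin{cases}z&\text{if }q=m,\\0&\text{if }q\neq m,\end{cases}\qquad
\eta_qi_mz:=\begin{cases}D^{m-q}J_mz&\text{if }q\le m,\\0&\text{if }q>m.\end{cases}\]
For all $m$ and $n$ we have
\begin{equation}\label{eq_im}
\rho_n\eta_{\nu(n)+1,n}i_m=0.
\end{equation}
Indeed, if $m\le\nu(n)$, then $\eta_{\nu(n)+1}i_m=0$. If $m>\nu(n)$, then the $n$-th coordinate of $J_mz$ lies in $G_{m,n}=\ker\rho_n$.

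The operators $i_m$ do not map into $E$, but they can be corrected in a nonlinear way.

\begin{Lem}\label{lem_lift}
For every $m\in\N_0$ there is a map $L_m\colon Z_m\to E$ such that, for all $q\in\N_0$ and $z\in Z_m$,
\[\zeta_qL_m(z)=\zeta_qi_mz,\qquad\|L_m(z)-i_mz\|_q\le c\sup_{n\in\N}n^q2^{-n}\|\alpha_{m,n}z\|.\]
In particular, $L_m$ maps bounded sets to bounded sets.
\end{Lem}
\begin{proof}
Let $2^{-n}u_n$ be the right-hand side of \eqref{eq_tie} for $x=i_mz$. Since $\nu(n)\ne0$, we have $\|u_n\|\le\|\alpha_{m,n}z\|$. Choose $v_n\in V_n$ with $\rho_nv_n=u_n$ and $\|v_n\|\le c\|u_n\|$. The formulas
\[\zeta_qh:=0,\qquad\eta_{q,n}h:=2^{-n}n^{q-\nu(n)-1}v_n\]
define an element $h\in\widehat E$ with $\|h\|_q\le c\sup_nn^q2^{-n}\|u_n\|$. By \eqref{eq_im}, the element $L_m(z):=i_mz+h$ satisfies \eqref{eq_tie}.
\end{proof}

Put $E^{(m)}:=\{x\in E:\zeta_0x=\dots=\zeta_mx=0\}$.

\begin{Prop}\label{prop_basic}
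The space $E$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item For every $m$, the operator $(\zeta_0,\ldots,\zeta_m)\colon E\to Z_0\times\dots\times Z_m$ is surjective.
\item For every $m$, the set $U_{m+1}\cap E^{(m)}$ is precompact for $\|\cdot\|_m$.
\item $E$ is a separable non-normable Fr\'echet space, and $\|\cdot\|_0$ is a norm on $E$.
\end{enumerate}
\end{Prop}
\begin{proof}
Assertion (i) follows from Lemma \ref{lem_lift}. Assertion (ii) follows from \eqref{eq_tail} and the compactness of $D$.

By \eqref{eq_link}, $\eta_q(E)$ lies in the separable space $J_q(Z_q)+Y_q^0$. Hence $E$ is separable. If $\|\cdot\|_m$ alone defined the topology, then $E^{(m)}$ would be finite-dimensional by (ii). This is impossible, because $\zeta_{m+1}(E^{(m)})=Z_{m+1}$ by (i).

Finally, suppose that $\zeta_qx=0$ and $\eta_qx=0$. Since $D$ is injective, \eqref{eq_link} gives $\eta_{q+1}x=0$. Then $J_{q+1}\zeta_{q+1}x=-D\eta_{q+2}x\in Y_{q+1}^0$, so $\zeta_{q+1}x=0$ by Lemma \ref{lem_J}(iii). By induction, $\|x\|_0=0$ implies $x=0$.
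\end{proof}

\begin{Prop}\label{prop_omega}
The space $E$ satisfies $\Oms$.
\end{Prop}
\begin{proof}
Fix $q\in\N_0$ and let $x\in U_{q+1}$. The constants below depend only on $q$. Put
\[b:=\sum_{m=0}^qL_m(\zeta_mx),\qquad x':=x-b\in E^{(q)}.\]
By Lemma \ref{lem_lift}, $b$ lies in a bounded subset of $E$ which does not depend on $x$. In particular, $\|x'\|_{q+1}\le C_1$.

We claim that $\eta_{q+1}x'\in G_{q+1}$. Only the coordinates $n$ with $\nu(n)\le q$ have to be checked. For such $n$ the right-hand side of \eqref{eq_tie} vanishes at $x'$, so $\eta_{\nu(n)+1,n}x'\in H_n$. By \eqref{eq_tail}, $\eta_{q+1,n}x'$ is a multiple of this vector. This proves the claim.

By Lemma \ref{lem_J}(ii) and the open mapping theorem, $\eta_{q+1}x'=J_{q+1}\xi$ for some $\xi\in\ell_\infty^{\rm odd}$ with $\|\xi\|\le C_2$. By (Z1), there are $z_k\in Z_{q+1}$ with $\|z_k\|\le c_{q+1}C_2$ which converge to $\xi$ coordinatewise. From \eqref{eq_tail} and Lemma \ref{lem_J}(i) we get
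\[\|x'-i_{q+1}z_k\|_q=\|DJ_{q+1}(\xi-z_k)\|_{Y_q}\xrightarrow[k\to\infty]{}0.\]
By Lemma \ref{lem_alpha}(i), the vectors $\alpha_{q+1,n}z_k$ are uniformly bounded, and for each $n$ they converge to $\alpha_{q+1,n}\xi=0$. Hence Lemma \ref{lem_lift} gives $\|L_{q+1}(z_k)-i_{q+1}z_k\|_q\to0$.

Thus $b+L_{q+1}(z_k)\to x$ with respect to $\|\cdot\|_q$. All the vectors $b+L_{q+1}(z_k)$ lie in a bounded subset of $E$ which does not depend on $x$, as required.
\end{proof}

\section{Operators on $E$}\label{sec_operators}

We can now state the main result.

\begin{Th}\label{th_main}
Every operator on the non-normable Fr\'echet space $E$ has the form $\lambda I+K$, where $\lambda\in\C$ and $K$ maps a neighbourhood of zero into a compact set.
\end{Th}

The proof uses two lemmas. The first attaches a scalar sequence to an operator, and the second shows that this sequence is constant.

\begin{Lem}\label{lem_scalars}
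For every $l\in\N_0$ and every operator $S\colon E\to Z_l$ there is $\lambda\in\C$ such that $S-\lambda\zeta_l$ is compact.
\end{Lem}
\begin{proof}
Choose $m\ge l$ such that $S$ is continuous for $\|\cdot\|_m$. By Proposition \ref{prop_basic}(ii), the restriction of $S$ to the normed space $(E^{(m)},\|\cdot\|_{m+1})$ is compact. By (Z3), it has a compact extension $K\colon(E,\|\cdot\|_{m+1})\to Z_l$.

The operator $S-K$ vanishes on $E^{(m)}$. By Proposition \ref{prop_basic}(i) and the open mapping theorem,
\[S-K=\sum_{q=0}^mS_q\zeta_q\]
for some operators $S_q\colon Z_q\to Z_l$. By Theorem \ref{th_AH}, $S_q$ is compact for $q\ne l$, and $S_l-\lambda I$ is compact for some $\lambda$.
\end{proof}

\begin{Lem}\label{lem_tie}
Let $T\in\cL(E)$, and let $\lambda_q\in\C$ be such that $K_q:=\zeta_qT-\lambda_q\zeta_q$ is compact for every $q\in\N_0$. Then $\lambda_l=\lambda_0$ for all $l$.
\end{Lem}
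\begin{proof}
Fix $l\ge1$. Throughout the proof, $n$ runs over the infinite set $\nu^{-1}(l)$. Consider the linear maps
\[\Gamma_n:=i_0\beta_{0,n}+i_l\beta_{l,n}\colon\ell_\infty^{k_n}\to\widehat E.\]
They take values in $E$. Indeed, for $x=\Gamma_nu$ all left-hand sides in \eqref{eq_tie} vanish by \eqref{eq_im}. By Lemma \ref{lem_alpha}(iii), the $n$-th right-hand side equals $2^{-n}(u-u)=0$, and in every other right-hand side both terms vanish.

The set of all $\Gamma_nu$ with $\|u\|\le1$ is bounded in $E$. If $\|u_n\|\le1$, then $\Gamma_nu_n\to0$ weakly in $\widehat E$, by Lemma \ref{lem_alpha}(ii) and (Z2). By the Hahn--Banach theorem, the same holds in $E$. Since $K_0$ and $K_l$ are compact, it follows that
\begin{equation}\label{eq_small}
\|K_0\Gamma_n\|\to0\quad\text{and}\quad\|K_l\Gamma_n\|\to0.
\end{equation}

Now put
\[R_n:=2^n\eta_{l+1,n}T\Gamma_n\colon\ell_\infty^{k_n}\to V_n.\]
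Since $l+1>\nu(n)$, the norm of $Y_{l+1,n}$ is the given norm of $V_n$. Hence $\|R_n\|\le C2^n$ with $C$ independent of $n$. Applying \eqref{eq_tie} to the vectors $T\Gamma_nu\in E$, we obtain
\begin{align*}
\rho_nR_n&=\alpha_{0,n}\zeta_0T\Gamma_n-\alpha_{l,n}\zeta_lT\Gamma_n\\
&=(\lambda_0-\lambda_l)I+\alpha_{0,n}K_0\Gamma_n-\alpha_{l,n}K_l\Gamma_n.
\end{align*}
Suppose that $\lambda_0\ne\lambda_l$. By \eqref{eq_small}, for large $n$ the operator $\rho_nR_n$ has an inverse of norm at most $2/|\lambda_0-\lambda_l|$. Then $R_n(\rho_nR_n)^{-1}$ is a right inverse of $\rho_n$ of norm at most $2^{n+1}C/|\lambda_0-\lambda_l|$. For large $n$ this contradicts Lemma \ref{lem_rho}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $T\in\cL(E)$. Apply Lemma \ref{lem_scalars} to each $\zeta_qT$, and then Lemma \ref{lem_tie}. This gives $\lambda\in\C$ such that, for $K:=T-\lambda I$, all the operators $\zeta_qK$ are compact. Since $D$ is compact, so are the operators
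\[\eta_qK=J_q\zeta_qK+D\eta_{q+1}K.\]
The space $E$ is closed in $\prod_q(Z_q\times Y_q)$, so $K$ is Montel by Tychonoff's theorem. By Propositions \ref{prop_basic}(iii), \ref{prop_omega} and \ref{prop_montel}, $K$ is compact.
\end{proof}

We note some consequences. The estimate in (ii) says that every operator on $E$ is $m$-topologizable in the sense of \.Zelazko \cite{Zel}.

\begin{Cor}\label{cor_main}
The space $E$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item Every complemented subspace of $E$ has finite dimension or finite codimension, and $E$ is not isomorphic to any proper subspace of itself.
\item For every $T\in\cL(E)$ there are $q$ and constants $C_p$ such that $\|Tx\|_p\le C_p\|x\|_p$ for all $p\ge q$ and $x\in E$. Hence the series $\sum_kt^kT^kx/k!$ converges for all $t\in\C$ and $x\in E$.
\item No operator on $E$ is chaotic or frequently hypercyclic.
\end{enumerate}
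\end{Cor}
\begin{proof}
Write $T=\lambda I+K$ with $K(U_q)$ relatively compact.

(i) If $T$ is a projection, then $K$ acts as $(1-\lambda)I$ on its range and as $-\lambda I$ on its kernel. So one of these two spaces is finite-dimensional. If $T$ is an isomorphic embedding, then $\lambda\ne0$, and $T$ is surjective by the Fredholm alternative for compact operators on locally convex spaces.

(ii) We have $\|Kx\|_p\le C_p'\|x\|_q$ for every $p$, and the assertion follows.

(iii) The operator $T$ extends to a scalar-plus-compact operator on the completion of $(E,\|\cdot\|_q)$, and both dynamical properties pass to the extension. The spectrum of the extension is countable and compact, so it has an isolated point. This is impossible for a chaotic operator \cite[Prop.~5.7]{GP} and for a frequently hypercyclic one \cite{Shk}.
\end{proof}

\section{Fr\'echet--Hilbert spaces}\label{sec_hilbert}

The construction used non-reflexive Banach spaces. The next theorem shows that no example exists among the nuclear spaces, and in particular among the closed subspaces of $s$. It assumes neither a basis nor the bounded approximation property.

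\begin{Th}\label{th_hilbert}
On every non-normable Fr\'echet--Hilbert space there is an operator which is not of the form $\lambda I+S$ with $S$ bounded.
\end{Th}

We will use two known results. The first is a special case of the splitting theorem of Doma\'nski and Masty{\l}o \cite{DM}; see also \cite{V2}. The second is due to Palamodov and Retakh; see \cite[Th.~3.2.9]{Wen}.

\begin{Th}\label{th_DM}
Let $F$ be a non-normable Fr\'echet--Hilbert space. Suppose that for every $\mu$ there is $k$ such that for all $K$, $m$ and $\epsilon>0$ there are $N$ and $C$ with
\begin{equation}\label{eq_S}
\|x\|_m\|y\|_k'\le\epsilon\|x\|_k\|y\|_\mu'+C\|x\|_N\|y\|_K'\qquad(x\in F,\ y\in F').
\end{equation}
Then every exact sequence $0\to F\to G\to F\to0$ of Fr\'echet--Hilbert spaces splits.
\end{Th}

\begin{Th}\label{th_PR}
Let $(X_l)_{l\in\N_0}$ be a projective spectrum of Hausdorff \emph{(LB)}-spaces, with all canonical maps denoted by $\iota$. Suppose that the map $(w_l)_l\mapsto(w_l-\iota w_{l+1})_l$ is surjective on $\prod_lX_l$. Then for every $\mu$ there are $k\ge\mu$ and a Banach disc $B\subset X_\mu$ such that $\iota(X_k)\subset\iota(\operatorname{proj}_lX_l)+B$.
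\end{Th}

For the rest of the section suppose, towards a contradiction, that $F$ is a non-normable Fr\'echet--Hilbert space on which every operator $T$ equals $\chi(T)I$ plus a bounded operator. Since $I$ is unbounded, $\chi$ is a well-defined linear functional on $\cL(F)$.

As in Corollary \ref{cor_main}(i), every projection on $F$ has a normable range or a normable kernel. A Fr\'echet space without a continuous norm contains a complemented copy of $\C^\N\cong\C^\N\times\C^\N$ (see \cite{BP}). So we may assume that all the seminorms $\|\cdot\|_l$ of $F$ are Hilbert norms. Let $F_l$ be the corresponding completions, and write
\[\|T\|_{m,l}:=\sup_{x\in U_m}\|Tx\|_l.\]
For $\sigma\colon\N_0\to\N_0$, let $\cL_\sigma$ be the Fr\'echet space of all $T\in\cL(F)$ for which the norms $\|T\|_{\sigma(l),l}$, $l\in\N_0$, are finite. We write $\cL_r$ when $\sigma$ is constant with value $r$. The bounded operators are exactly the elements of $\bigcup_r\cL_r$.

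The following category argument is of the kind used in \cite{V1}.

\begin{Lem}\label{lem_baire}
For every $\sigma$ the functional $\chi$ is continuous on $\cL_\sigma$, and there is $r$ such that $T\mapsto T-\chi(T)I$ maps $\cL_\sigma$ continuously into $\cL_r$.
\end{Lem}
\begin{proof}
The Fr\'echet spaces $\{(T,\lambda,S)\in\cL_\sigma\times\C\times\cL_r:T=\lambda I+S\}$, $r\in\N_0$, project injectively into $\cL_\sigma$, and their images cover $\cL_\sigma$. One of the images is non-meagre. By the open mapping theorem, the corresponding projection is an isomorphism onto $\cL_\sigma$.
\end{proof}

\begin{Lem}\label{lem_S}
The space $F$ satisfies the hypothesis of Theorem \ref{th_DM}. It is also quasinormable: for every $\mu$ there is $k$ such that for every $\epsilon>0$ some bounded set $B$ satisfies $U_k\subset B+\epsilon U_\mu$.
\end{Lem}
\begin{proof}
We first show that for every $\mu$ there is $k$ such that for all $K$ and $m$ there are $N$ and $C$ with
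\begin{equation}\label{eq_S0}
\|x\|_m\|y\|_k'\le C\big(\|x\|_k\|y\|_\mu'+\|x\|_N\|y\|_K'\big)\qquad(x\in F,\ y\in F').
\end{equation}
It is enough to consider $y$ with $\|y\|_\mu'<\infty$. Suppose that for some $\mu$ and each $k$ the claim fails for a pair $(K_k,m_k)$. Put $\sigma(l):=\max\{\mu,K_0,\ldots,K_l\}$ and take $r$ from Lemma \ref{lem_baire}. The rank-one operator $y(\cdot)x$ lies in $\cL_\sigma\cap\ker\chi$. So there are $N$ and $C$, independent of $x$ and $y$, with
\[\|x\|_{m_r}\|y\|_r'\le C\max_{l\le N}\|x\|_l\|y\|'_{\sigma(l)}.\]
The terms with $l\le r$ are at most $\|x\|_r\|y\|_\mu'$, and the others are at most $\|x\|_N\|y\|_{K_r}'$. This contradicts the choice of $(K_r,m_r)$.

Since $F$ is not normable, there is $m$ such that $\|x\|_k/\|x\|_m$ takes arbitrarily small values. Inserting a suitable $x$ in \eqref{eq_S0}, we find that for all $K$ and $\epsilon>0$ there is $C'$ with
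\begin{equation}\label{eq_qn}
\|y\|_k'\le\epsilon\|y\|_\mu'+C'\|y\|_K'\qquad(y\in F').
\end{equation}
By the bipolar theorem, $U_k\subset2\epsilon U_\mu+C'U_K$. This gives quasinormability by \cite[Lemma~26.14]{MeV}.

Finally, given $\mu$, let $\mu_1$ be the index $k$ in \eqref{eq_qn}. Apply \eqref{eq_S0} with $\mu_1$ in place of $\mu$, and then estimate $\|y\|'_{\mu_1}$ by \eqref{eq_qn} with $\epsilon/C$ in place of $\epsilon$. After enlarging $N$ and $C$, we obtain \eqref{eq_S}.
\end{proof}

\begin{Lem}\label{lem_approx}
After passing to a subsequence of the norms, the following hold for every $j\in\N_0$.
\begin{enumerate}[\upshape(i)]
\item For every $\epsilon>0$ there is $S\in\cL_{j+1}$ with $\|I-S\|_{j+1,j}\le\epsilon$.
\item There is $r_j$ such that for every $P$ there is $C$ with the following property: for every $T\in\cL(F)$ with $\|T\|_{j+2,j+1}<\infty$, some $S\in\cL_{r_j}$ satisfies
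\[\|S\|_{r_j,P}+\|T-S\|_{j+1,j}\le C\|T\|_{j+2,j+1}.\]
\end{enumerate}
\end{Lem}
\begin{proof}
Consider the canonical resolution
\[0\to F\to\prod_lF_l\xrightarrow{\ d\ }\prod_lF_l\to0,\qquad d(w_l)_l=(w_l-\iota w_{l+1})_l.\]
For an operator $A\colon F\to\prod_lF_l$, the Fr\'echet--Hilbert space $\{(w,x):dw=Ax\}$ is an extension of $F$ by $F$. It splits by Lemma \ref{lem_S} and Theorem \ref{th_DM}, so $A$ lifts through $d$. Thus Theorem \ref{th_PR} applies to the spaces
\[X_l:=\cL(F,F_l)=\operatorname{ind}_n\cL(F_n,F_l),\]
whose projective limit is $\cL(F)$. By Grothendieck's factorization theorem, a Banach disc in $X_\mu$ lies in some $\cL(F_n,F_\mu)$. We can therefore pass to a subsequence of the norms so that, for every $j$:
\begin{enumerate}[(a)]
\item for every $A\in\cL(F,F_{j+1})$ there is $S\in\cL(F)$ with $\|A-S\|_{j+1,j}<\infty$, where $A$ and $S$ are regarded as maps into $F_j$;
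\item for every $\epsilon>0$ there is a bounded set $B$ with $U_{j+1}\subset B+\frac\epsilon2U_j$.
\end{enumerate}

(i) Take $B$ from (b), and choose $t_l>0$ with $\sum_lt_l\|x\|_l^2\le1$ for $x\in B$. The vectors of $F$ for which this series converges form a Hilbert space $\mathcal H$, continuously embedded in $F$. Consider the surjection
\[\mathcal H\oplus_2F_j\to F_j,\qquad(h,w)\mapsto h+\tfrac\epsilon2w.\]
The preimage of $x\in F$ of least norm depends linearly on $x$, and its norm is at most $\sqrt2$ when $x\in U_{j+1}$. Let $Sx$ be its first component. Then $S$ has the required properties.

(ii) Replacing $S$ by $S-\chi(S)I$, we may take $S$ in (a) to be bounded. For $r\in\N_0$ consider
\[\{(A,S)\in\cL(F_{j+2},F_{j+1})\times\cL_r:\|A-S\|_{j+1,j}<\infty\}.\]
This is a Fr\'echet space when $\|A-S\|_{j+1,j}$ is added to the seminorms of the product. The first projections of these spaces cover the Banach space $\cL(F_{j+2},F_{j+1})$. By Baire's theorem and the open mapping theorem, the projection is surjective and open for some $r=r_j$. Its openness gives the estimate.
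\end{proof}

\begin{proof}[Proof of Theorem \ref{th_hilbert}]
We use the norms from Lemma \ref{lem_approx} and put $\sigma(j):=\max\{j+1,r_0,\ldots,r_j\}$. By Lemma \ref{lem_baire}, there are $P$ and $C_0$ such that
\begin{equation}\label{eq_chi}
|\chi(T)|\le C_0\max_{j\le P}\|T\|_{\sigma(j),j}\qquad(T\in\cL_\sigma).
\end{equation}
Let $C\ge1$ be a constant which works in Lemma \ref{lem_approx}(ii) for this $P$ and all $j<P$.

Given $\epsilon>0$, choose $S\in\cL_{P+1}$ such that $T_P:=I-S$ satisfies $\|T_P\|_{P+1,P}\le\epsilon$. For $j=P-1,\ldots,0$ in turn, Lemma \ref{lem_approx}(ii) gives $S_j\in\cL_{r_j}$ such that $T_j:=T_{j+1}-S_j$ satisfies
\[\|S_j\|_{r_j,P}+\|T_j\|_{j+1,j}\le C^{P-j}\epsilon.\]
For $j\le P$ we have $T_0=T_j-\sum_{i<j}S_i$, and hence
\[\|T_0\|_{\sigma(j),j}\le\|T_j\|_{j+1,j}+\sum_{i<j}\|S_i\|_{r_i,P}\le(P+1)C^P\epsilon.\]
For $j>P$ the norm $\|T_0\|_{\sigma(j),j}$ is finite, because $T_0=I-S-\sum_{i<P}S_i$. Thus $T_0\in\cL_\sigma$. The same formula shows that $\chi(T_0)=1$. For small $\epsilon$ this contradicts \eqref{eq_chi}.
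\end{proof}

We do not know whether a non-normable Fr\'echet space with the scalar-plus-compact property can be reflexive.

\end{document}
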